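\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}^d}
\newcommand{\ZZ}{\mathbb{Z}^d}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\mC}{\mathscr{C}}
\newcommand{\mH}{\mathscr{H}}
\newcommand{\mL}{\mathscr{L}}
\newcommand{\mW}{\mathscr{W}}
\newcommand{\pat}{\partial_t}
\newcommand{\D}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\wh}{\widehat}

\title[Crystal surface models by the method of majorants]{Global existence and decay for two crystal surface models by the method of majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

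\begin{document}

\begin{abstract}
We give a short proof of the theorems of Granero-Belinch\'on and Magliocca on global existence and exponential decay for the crystal surface equations
$$
\pat u=\D e^{-\D u},\qquad \pat u=-u^2\D^2(u^3),
$$
with the same explicit size conditions in the Wiener algebra, the same regularity and the same decay estimates. The solution is written as a power series in the initial datum. One induction on the Fourier majorants of the partial sums gives convergence, regularity and decay, with no compactness, fixed point or continuation argument. For the first equation, the same induction gives a global solution whenever the Wiener norm of $\D u_0$ is less than $\log 2$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The relaxation of a crystal surface is described, at large scales, by nonlinear parabolic equations of fourth order. For two of them, Granero-Belinch\'on \& Magliocca \cite{GM} proved that initial data of explicit size in the Wiener algebra give global solutions which converge exponentially to equilibrium. The aim of this paper is to give an elementary proof of their results. We work on the torus $\TT=[-\pi,\pi]^d$, in any dimension $d\ge1$.

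\medskip

The first model is
\begin{equation}\label{1u}
\pat u=\D e^{-\D u},\qquad u(0)=u_0 .
\end{equation}
It goes back to Krug, Dobbs \& Majaniemi \cite{KDM}. For large data, Liu \& Xu \cite{LX} constructed weak solutions in which $\D u$ may be a singular measure. For data with $\D u_0$ small in the Wiener algebra, global solutions were obtained in \cite{GM}, by Liu \& Strain \cite{LS} on $\mathbb{R}^d$, and by Ambrose \cite{A}.

\medskip

The second model is
\begin{equation}\label{2u}
\pat u=-u^2\D^2(u^3),\qquad u(0)=u_0>0 .
\end{equation}
It was introduced by Al Hajj Shehadeh, Kohn \& Weare \cite{AKW} for the attachment-detachment-limited regime, and its weak solutions were studied by Gao, Liu \& Lu \cite{GLL}. After rescaling $u$ and $t$, we may suppose that $1/u_0$ has mean $1$.

\medskip

Following \cite{GM}, set $v=\D u$ in \eqref{1u} and $1+v=1/u$ in \eqref{2u}. The two problems become
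\begin{align}
\pat v&=\D^2e^{-v}, & v(0)&=v_0,\label{1v}\\
\pat v&=\D^2(1+v)^{-3}, & v(0)&=v_0.\label{2v}
\end{align}
Both have the form $\pat v=\D^2F(v)$ with $F$ analytic near $0$. In both cases $v_0$ is real and has zero mean; as in \cite{GM}, this is assumed throughout.

We expand the solution as $v=w_1+w_2+\cdots$, where $w_n$ is homogeneous of degree $n$ in $v_0$ and solves a linear equation. We then estimate the function $M_N$ whose Fourier coefficients are $|\wh w_1|+\dots+|\wh w_N|$. The nonlinear terms in the equations for $w_1,\dots,w_N$ involve only $M_{N-1}$, so they are controlled by induction. The coefficients of $M_{N-1}$ are at most those of $M_N$, so these terms are absorbed by the dissipation of $M_N$, with no loss in the constants. The resulting estimate proves at once that the series converges and that its sum decays.

\subsection{Notation \& Basic Tools}

We write $f(x)=\sum_{k\in\ZZ}\wh f(k)e^{ik\cdot x}$ and, for $\alpha\ge0$,
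$$
|f|_\alpha=\sum_{k\in\ZZ}|k|^\alpha|\wh f(k)|,\qquad
\|f\|_{\mH^\alpha}^2=\sum_{k\in\ZZ}|k|^{2\alpha}|\wh f(k)|^2 ,
$$
with the convention $0^0=1$ and with values in $[0,\infty]$. These quantities define the Wiener spaces $\mA^\alpha$ and the Sobolev spaces $\mH^\alpha$. The space $\mA^0$ is a Banach algebra, with $|fg|_0\le|f|_0|g|_0$. We denote by $\mL^p$ and $\mW^{m,p}$ the usual Lebesgue and Sobolev spaces. The space $\mathcal M(0,T;X)$ of $X$-valued Radon measures contains $\mL^1(0,T;X)$. For any derivative $\partial^m$ of order $m\le4$, H\"older's inequality gives
\begin{equation}\label{interp}
\|\partial^mf\|_{\mL^\infty}\le|f|_m\le|f|_0^{1-m/4}|f|_4^{m/4}.
\end{equation}
We use Gronwall's inequality in the following form, for $y\ge0$ and $\de>0$:
\begin{equation}\label{gronwall}
y(t)+\de\int_s^ty\,d\tau\le y(s)<\infty\ \text{ for all }0\le s\le t
\quad\Longrightarrow\quad y(t)\le y(0)e^{-\de t}.
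\end{equation}
Indeed, $y$ is nonincreasing, so $(1+\de(t-s))y(t)\le y(s)$, and hence $y(t)\le y(0)(1+\de t/m)^{-m}$ for every integer $m\ge1$.

The only nonlinear estimate we need is due to Liu \& Strain \cite[Section 2]{LS}.

\begin{lemma}\label{power}
For $f\in\mA^0$ and $j\ge1$,
$$
|f^j|_4\le j^4|f|_0^{j-1}|f|_4,\qquad \|f^j\|_{\mH^4}\le j^4|f|_0^{j-1}\|f\|_{\mH^4}.
$$
\end{lemma}

\begin{proof}
By convexity, $|k_1+\dots+k_j|^4\le j^3(|k_1|^4+\dots+|k_j|^4)$. By symmetry in $k_1,\dots,k_j$,
$$
|k|^4|\wh{f^j}(k)|\le j^4\sum_{k_1+\dots+k_j=k}|k_1|^4|\wh f(k_1)|\cdots|\wh f(k_j)| .
$$
Take the $\ell^1$ or the $\ell^2$ norm in $k$ and use Young's convolution inequality.
\end{proof}

\section{Main Results \& discussion}

\subsection{Main results for problem \eqref{1v}}

\begin{defin}\label{weak}
A function $v$ is a global weak solution of $\pat v=\D^2F(v)$ with datum $v_0$ if, for every $T>0$, the functions $v$ and $F(v)$ belong to $\mL^\infty([0,T]\times\TT)$ and
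$$
\int_{\TT}\varphi(0)v_0\,dx+\int_0^T\!\!\int_{\TT}\bigl(v\,\pat\varphi+F(v)\D^2\varphi\bigr)\,dx\,dt=0
$$
for all $\varphi\in\mW^{1,1}(0,T;\mL^1)\cap\mL^1(0,T;\mW^{4,1})$ with $\varphi(T)=0$.
\end{defin}

This is the definition of \cite{GM}, with a misprinted sign corrected and the condition $\varphi(T)=0$ made explicit. Set
$$
\de_1(r)=2-(1+7r+6r^2+r^3)e^r .
$$

\begin{theorem}\label{thm1}
Let $v_0\in\mA^0$ have zero mean and suppose that $\de=\de_1(|v_0|_0)>0$. Then \eqref{1v} has a global weak solution $v$ such that, for every $T>0$,
\begin{equation}\label{reg}
\begin{split}
v\in{}&\mL^\infty([0,T]\times\TT)\cap\mL^{4/3}(0,T;\mW^{3,\infty})\cap\mathcal M(0,T;\mW^{4,\infty})\\
&\cap\mL^2(0,T;\mH^2)\cap\mC([0,T];\mL^2),
\end{split}
\end{equation}
and, for every $t\ge0$,
\begin{equation}\label{decay}
\|v(t)\|_{\mL^\infty}\le|v(t)|_0\le|v_0|_0\,e^{-\de t}.
\end{equation}
Moreover, $v\in\mC([0,\infty);\mA^0)\cap\mL^1(0,\infty;\mA^4)$.
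\end{theorem}

Sobolev regularity of the datum is propagated, with no further condition on its size.

\begin{theorem}\label{thm2}
If in addition $v_0\in\mH^2$, then the solution of Theorem \ref{thm1} belongs to $\mC([0,\infty);\mH^2)\cap\mL^2(0,\infty;\mH^4)$. For $t\ge0$ and $0\le\alpha\le2$,
\begin{equation}\label{sobolev}
\|v(t)\|_{\mH^2}^2+\de\int_0^t\|v\|_{\mH^4}^2\,d\tau\le\|v_0\|_{\mH^2}^2,\qquad
\|v(t)\|_{\mH^\alpha}\le\|v_0\|_{\mH^2}\,e^{-\de t/2}.
\end{equation}
\end{theorem}

\subsection{Main results for problem \eqref{2v}}

For $0\le r<1$, set
$$
\de_2(r)=6-\frac{3}{(1-r)^4}\left(1+\frac{28r}{1-r}+\frac{120r^2}{(1-r)^2}+\frac{120r^3}{(1-r)^3}\right).
$$

\begin{theorem}\label{thm3}
Let $v_0\in\mA^0$ have zero mean and suppose that $|v_0|_0<1$ and $\de=\de_2(|v_0|_0)>0$. Then \eqref{2v} has a global weak solution with all the properties listed in Theorem \ref{thm1}. If in addition $v_0\in\mH^2$, it also has those listed in Theorem \ref{thm2}.
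\end{theorem}

\begin{remark}
The functions $\de_1$ and $\de_2$ are those of \cite{GM}. They are positive on $[0,0.1]$ and on $[0,0.023]$, respectively.
\end{remark}

\subsection{Discussion}

Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} contain the four theorems of \cite{GM} on problems \eqref{1v} and \eqref{2v}, which are stated there for $d\le2$. The continuity in $\mA^0$, the integrability in $\mA^4$ and the case $\alpha=2$ of \eqref{sobolev} are small additions. Solutions of \eqref{1u} and \eqref{2u} are recovered by solving $\D u=v$ and by setting $u=1/(1+v)$.

In \cite{GM}, the Taylor series of $F$ is truncated and the truncated problem is solved by Galerkin's method. The a priori bound comes from an expansion of $\D^2v^j$ into seven terms and a continuity argument. The limit is then taken by weak compactness and an Aubin--Lions theorem.

The closest work to ours is that of Liu \& Strain \cite{LS}. For \eqref{1u} on $\mathbb{R}^d$, they deduce from Lemma \ref{power} the Lyapunov inequality $\frac{d}{dt}|v|_0+\de|v|_4\le0$, with the same $\de$, and its analogues in Sobolev spaces. Such inequalities in Wiener norms appear earlier in \cite{CCGS,LL}. In \cite{LS} the inequality is an a priori estimate: it is propagated by a continuity argument, and the solution is constructed separately from a regularized equation.

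Two other proofs use a fixed point argument. Ambrose \cite{A} solves \eqref{1v} for $|v_0|_0<1/4$ by a contraction in a space of analytic functions. His theorem does not include the time integrability of third and fourth derivatives in \eqref{reg}, nor the constant $|v_0|_0$ in \eqref{decay}. Fanelli, Granero-Belinch\'on, Magliocca \& Pageard \cite{FGMP} prove well-posedness in $\mC_b([0,\infty);\mA^0)\cap\mL^1(0,\infty;\mA^4)$ for a broad class of fourth-order equations; their theorem assumes that the datum is below an unspecified threshold. These three papers also treat uniqueness or analyticity, which we do not discuss.

Power series in the datum and majorants on the Fourier side are classical; see Wild \cite{W} for the Boltzmann equation, and Le Jan \& Sznitman \cite{LJS} and Sinai \cite{S} for the Navier--Stokes equations. Our contribution is to prove the Lyapunov inequality for the majorants of the partial sums, where it holds by induction and also constructs the solution. This removes the local existence theory, the continuity argument, the compactness step and all estimates for differences of nonlinear terms. The complete proof of Theorem \ref{thm1} consists of Lemma \ref{power} and Subsections \ref{sub:est} and \ref{sub:proof}.

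Finally, the same induction allows larger data than the bound $1/4$ of \cite{A}, at the price of a larger constant in front of the exponential. The following result is not used in the proofs of the theorems above.

\begin{theorem}\label{thm4}
Let $v_0\in\mA^0$ have zero mean and suppose that $\rho=|e^{-v_0}-1|_0<1$, which is the case if $|v_0|_0<\log2$. Then \eqref{1v} has a global weak solution satisfying \eqref{reg} and
$$
\|v(t)\|_{\mL^\infty}\le\frac{2\rho}{1-\rho}\,e^{-(1-\rho)t}\qquad\text{for all }t\ge0 .
$$
\end{theorem}

\section{The problem \eqref{1v}}\label{sec:one}

Let $r=|v_0|_0$ and $F(z)=e^{-z}$. We use only the following properties of $F$:
\begin{equation}\label{F}
F(z)=1-az+\sum_{j\ge2}c_jz^j\quad(|z|\le r),\qquad
\sum_{j\ge2}j^4|c_j|r^{j-1}=a-\de,
\end{equation}
with real coefficients and $\de>0$. Here $a=1$ and $c_j=(-1)^j/j!$. To check the second identity, note that a power series $\Phi(r)=\sum\gamma_jr^j$ satisfies
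\begin{equation}\label{stirling}
\sum_{j\ge1}j^4\gamma_jr^{j-1}=(r\Phi')'+r\bigl(r\Phi'\bigr)''\cdot3+r^2(r\Phi')'''=\Phi'+7r\Phi''+6r^2\Phi'''+r^3\Phi'''' ,
\end{equation}
and take $\Phi(r)=e^r$.

We define $w_1,w_2,\dots$ recursively by the linear problems
\begin{equation}\label{wn}
\pat w_n+a\D^2w_n=f_n,\qquad w_1(0)=v_0,\qquad w_n(0)=0\quad(n\ge2),
\end{equation}
where $f_1=0$ and
\begin{equation}\label{fn}
f_n=\D^2\sum_{j=2}^nc_j\sum_{n_1+\dots+n_j=n}w_{n_1}\cdots w_{n_j}.
\end{equation}
All the indices $n_i$ lie between $1$ and $n-1$. Equation \eqref{wn} is understood as a scalar linear ODE for each Fourier coefficient. The $w_n$ are real and have zero mean. We define their majorants $M_N$ by $M_0=0$ and
$$
\wh M_N(t,k)=\sum_{n=1}^N|\wh w_n(t,k)|,\qquad\text{so that}\qquad |M_N|_\alpha=\sum_{n=1}^N|w_n|_\alpha .
$$

\subsection{Estimates for the majorants in the Wiener algebra $\mA^0$}\label{sub:est}

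\begin{proposition}\label{prop}
For every $N\ge0$, the functions $w_1,\dots,w_N$ are well defined and
\begin{equation}\label{lyap}
|M_N(t)|_0+\de\int_s^t|M_N|_4\,d\tau\le|M_N(s)|_0\le r\qquad\text{for all }0\le s\le t.
\end{equation}
\end{proposition}

\begin{proof}
The case $N=0$ is trivial. Assume the statement for $N-1$. A tuple $(n_1,\dots,n_j)$ occurs at most once in $f_1,\dots,f_N$, and only if all its entries are at most $N-1$. Hence
\begin{equation}\label{major}
\sum_{n\le N}|\wh f_n(t,k)|\le|k|^4\sum_{j\ge2}|c_j|\,\wh{M_{N-1}^{\,j}}(t,k).
\end{equation}
Sum over $k$. Since $|M_{N-1}|_0\le r$, Lemma \ref{power} and \eqref{F} give
\begin{equation}\label{source}
\sum_{n\le N}|f_n|_0\le(a-\de)\,|M_{N-1}|_4 .
\end{equation}
The right side is integrable in time, so $w_N$ is well defined and its Fourier coefficients are locally absolutely continuous.

If $y'+\lambda y=\phi$ with $\lambda$ real, then $(e^{\lambda t}|y|)'\le e^{\lambda t}|\phi|$, that is, $|y|'+\lambda|y|\le|\phi|$ almost everywhere. Applying this to $\wh w_1,\dots,\wh w_N$ and adding, we find
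\begin{equation}\label{mode}
\pat\wh M_N+a|k|^4\wh M_N\le\sum_{n\le N}|\wh f_n| .
\end{equation}
Integrate over $[s,t]$, sum over $k$ by Tonelli's theorem, and use \eqref{source}:
\begin{equation}\label{absorb}
|M_N(t)|_0+a\int_s^t|M_N|_4\,d\tau\le|M_N(s)|_0+(a-\de)\int_s^t|M_{N-1}|_4\,d\tau .
\end{equation}
We have $|M_N(0)|_0=r$, so the case $s=0$ shows that all the terms are finite. Since $|M_{N-1}|_4\le|M_N|_4$, the last term is absorbed by the left side. This gives the first inequality in \eqref{lyap}, and taking $s=0$ in it gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sub:proof}

The function $M_N$ has zero mean, so $|M_N|_0\le|M_N|_4$. Thus \eqref{lyap} and \eqref{gronwall} give $|M_N(t)|_0\le re^{-\de t}$. Letting $N\to\infty$ here, in \eqref{lyap} and in \eqref{source}, we obtain
\begin{equation}\label{sums}
\sum_{n\ge1}|w_n(t)|_0\le re^{-\de t},\qquad
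\sum_{n\ge1}\int_0^\infty\bigl(|w_n|_4+|f_n|_0\bigr)\,dt<\infty .
\end{equation}
Therefore $v=\sum_nw_n$ is well defined, satisfies \eqref{decay}, and belongs to $\mL^1(0,\infty;\mA^4)$.

Since $\sum_j|c_j|r^j<\infty$, the series $\sum_{j\ge2}c_j(\sum_nw_n)^j$ may be multiplied out and rearranged in the Banach algebra $\mA^0$. Grouping its terms according to $n_1+\dots+n_j$ shows that $\sum_nf_n=\D^2(F(v)+av)$. By \eqref{sums}, we may integrate the equations \eqref{wn} in time and add them, which gives
\begin{equation}\label{strong}
v(t)=v_0+\int_0^t\D^2F(v)\,d\tau,\qquad \D^2F(v)\in\mL^1(0,\infty;\mA^0).
\end{equation}
In particular, $v$ is absolutely continuous with values in $\mA^0$, and $F(v(t))\in\mA^4\subset\mC^4(\TT)$ for almost every $t$. Multiplying $\pat v=\D^2F(v)$ by a test function and integrating by parts gives the identity of Definition \ref{weak}.

Finally, $|v|_0$ is bounded and $|v|_4$ is integrable, so \eqref{interp} shows that $v\in\mL^{4/m}(0,T;\mW^{m,\infty})$ for $m=2,3,4$. Together with the continuity in $\mA^0$, this implies \eqref{reg}. \qed

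\subsection{Proof of Theorem \ref{thm2}}

We repeat the induction with $\ell^2$ in place of $\ell^1$. Let $R_N(t,k)$ be the right side of \eqref{major}. By Lemma \ref{power}, \eqref{F} and the bound $|M_{N-1}|_0\le r$,
$$
\|R_N(t,\cdot)\|_{\ell^2}\le(a-\de)\|M_{N-1}(t)\|_{\mH^4}.
$$
Multiply \eqref{mode} by $2|k|^4\wh M_N$ and use $2|k|^4\wh M_NR_N\le a|k|^8\wh M_N^2+R_N^2/a$. Then integrate in time and sum over $k$. Since $(a-\de)^2/a\le a-\de$, we get
$$
\|M_N(t)\|_{\mH^2}^2+a\int_s^t\|M_N\|_{\mH^4}^2\,d\tau\le\|M_N(s)\|_{\mH^2}^2+(a-\de)\int_s^t\|M_{N-1}\|_{\mH^4}^2\,d\tau .
$$
This has the same form as \eqref{absorb}. By induction on $N$, all the terms are finite and
$$
\|M_N(t)\|_{\mH^2}^2+\de\int_s^t\|M_N\|_{\mH^4}^2\,d\tau\le\|M_N(s)\|_{\mH^2}^2\le\|v_0\|_{\mH^2}^2 .
$$
By \eqref{gronwall}, also $\|M_N(t)\|_{\mH^2}^2\le\|v_0\|_{\mH^2}^2e^{-\de t}$. Since $|\wh v|\le\lim_N\wh M_N$ and $v$ has zero mean, \eqref{sobolev} follows by monotone convergence.

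It remains to prove the continuity in $\mH^2$. By \eqref{strong} and Lemma \ref{power}, $\|\pat\wh v\|_{\ell^2}\le2a\|v\|_{\mH^4}$. Hence
$$
\sum_k\sup_{t\ge0}|k|^4|\wh v(t,k)|^2\le\|v_0\|_{\mH^2}^2+2\int_0^\infty\|v\|_{\mH^4}\|\pat\wh v\|_{\ell^2}\,dt<\infty .
$$
So the Fourier series of $v$, whose coefficients are continuous in $t$, converges in $\mH^2$ uniformly in $t$. \qed

\section{The problem \eqref{2v}}

\subsection{Proof of Theorem \ref{thm3}}

For $F(z)=(1+z)^{-3}$ we have $a=3$ and $c_j=(-1)^j\binom{j+2}{2}$. With $r=|v_0|_0<1$, formula \eqref{stirling} for $\Phi(r)=(1-r)^{-3}$ gives
$$
\sum_{j\ge2}j^4|c_j|r^{j-1}=\frac{3}{(1-r)^4}+\frac{84r}{(1-r)^5}+\frac{360r^2}{(1-r)^6}+\frac{360r^3}{(1-r)^7}-3=a-\de_2(r).
$$
Thus \eqref{F} holds with $\de=\de_2(r)$, and Section \ref{sec:one} applies without change. \qed

\section{Larger data for problem \eqref{1v}}

\subsection{Proof of Theorem \ref{thm4}}

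In terms of $h=e^{-v}-1$, problem \eqref{1v} is quadratic:
\begin{equation}\label{quad}
\pat h+\D^2h=-h\D^2h,\qquad h(0)=h_0=e^{-v_0}-1 .
\end{equation}
This change of variable was used by Gao, Liu, Lu \& Marzuola \cite{GLLM} to construct weak solutions of a related model. Note that $\rho=|h_0|_0\le e^{|v_0|_0}-1$.

Set $a=1$, $r=\rho$ and $\de=1-\rho$. Define $w_n$ by \eqref{wn}, with $h_0$ in place of $v_0$ and with $f_n=-\sum_{p+q=n}w_p\D^2w_q$ in place of \eqref{fn}. If $|M_{N-1}|_0\le r$, then
$$
\sum_{n\le N}|f_n|_0\le|M_{N-1}|_0|M_{N-1}|_4\le(a-\de)|M_{N-1}|_4 .
$$
This is \eqref{source}, so the proof of Proposition \ref{prop}, which does not use the zero mean condition, gives \eqref{lyap}. Adding the equations \eqref{wn} as in Subsection \ref{sub:proof}, we find that $h=\sum_nw_n$ is absolutely continuous in $\mA^0$, solves \eqref{quad}, and satisfies $|h|_0\le\rho$ and $|h|_4\in\mL^1(0,\infty)$.

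Let $v=-\log(1+h)=\sum_{j\ge1}(-h)^j/j$. Then $|v|_0\le-\log(1-\rho)$, and $|v|_4\le|h|_4\sum_jj^3\rho^{j-1}$ by Lemma \ref{power}. Moreover, $\pat v=-\pat h/(1+h)=\D^2h=\D^2e^{-v}$. Thus \eqref{strong} holds, and it follows as before that $v$ is a weak solution satisfying \eqref{reg}.

For the decay, sum \eqref{mode} over $k\ne0$ only. Then \eqref{lyap} holds with $y=\sum_{k\ne0}\wh M_N$ in place of $|M_N|_0$. Since $y\le|M_N|_4$, \eqref{gronwall} gives $y(t)\le\rho e^{-\de t}$. Hence $\max h(t)-\min h(t)\le2\rho e^{-\de t}$. As $v(t)$ has zero mean and $1+h\ge1-\rho$, we conclude that
$$
\|v(t)\|_{\mL^\infty}\le\max v(t)-\min v(t)\le\frac{2\rho}{1-\rho}\,e^{-\de t}. \eqno\qed
$$

\end{document}
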